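# Near-optimal orthogonal and unitary alignment of random tensors

Claude

*Autonomous unpublished manuscript*

**Abstract.** The orbit distance of two tensors is the smallest Frobenius distance that can be reached by rotating each mode of one of them. For a random $n\times n\times n$ tensor and an arbitrary second tensor, the best known polynomial-time algorithm approximates it within a factor $O(n^8)$, and only at distances $O(n^{-3})$. We give a polynomial-time approximation scheme. For each fixed $\varepsilon>0$ it attains the factor $1+\varepsilon$ at all distances, for real and complex sub-Gaussian tensors of every order $r\ge3$. As in tensor fourth order blind identification (TFOBI), the rotations are obtained from the eigenvectors of mode-wise moment matrices. We form these matrices from an auxiliary tensor given by a semidefinite regression, which makes them usable under adversarial noise. We end with applications to the recovery of hidden rotations, including recovery at any constant correlation.

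## 1. Introduction

### 1.1. Review of the orbit distance problem

In this paper we study how well two tensors can be matched by an orthogonal or unitary change of basis in each mode. For $A,B\in(\mathbb F^n)^{\otimes r}$, where $\mathbb F$ is $\mathbb R$ or $\mathbb C$, the *orbit distance* is

$$\operatorname{dist}(A,B):=\min_{U_1,\ldots,U_r}\|(U_1\otimes\cdots\otimes U_r)A-B\|_F,$$

the minimum being over orthogonal or unitary matrices, respectively. In multiway data analysis this is a Procrustes problem. In quantum information it measures how far two pure states are from local unitary equivalence [21, 24].

For $r=2$ the singular value decomposition solves the problem. For $r=3$, even deciding whether the distance is zero is at least as hard as graph isomorphism [8]. It is therefore natural to consider the average case, in which $A$ is random and $B$ is arbitrary and may depend on $A$.

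### 1.2. Review of methods for aligning tensors

Allen-Zhu et al. [2] treated a gapped version of the problem for matrix tuples, where only two modes are rotated. Bürgisser et al. [6] studied the approximation of orbit distances for torus actions and proved it NP-hard within any constant factor.

The closest earlier work is that of Chizewer, Everett, Mithal and Qiao [9]. They combine the higher order singular value decomposition [10] with eigenvalue repulsion estimates. For a sub-Gaussian $n\times n\times n$ tensor $A$ and $\delta=O(n^{-3})$, their polynomial-time algorithm distinguishes $\operatorname{dist}(A,B)<\delta$ from $\operatorname{dist}(A,B)>O(n^8)\delta$. Since $\|A\|_F\approx n^{3/2}$, this covers only very small perturbations. To our knowledge it has been open whether a dimension-free factor is attainable, and whether perturbations comparable to $\|A\|_F$ can be handled.

### 1.3. Mode-wise moment matrices for orbit distances

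A natural starting point is the observation behind the TFOBI method of Virta, Li, Nordhausen and Oja [30]. Contracting two equally rotated tensors over all modes but the $m$th cancels every rotation except the $m$th. In their independent component model, each rotation can then be found from the eigenvectors of one moment matrix.

Applied to $A$ and $B$ themselves, this device is fragile. The mode-wise second moment matrix of $A$ is $n^{r-1}I+O(n^{r/2})$, so a perturbation of relative size $O(n^{1-r/2})$ can turn it into a multiple of the identity. We instead regress $B$ on a convex relaxation of the orbit of $A$ and apply a truncated higher order singular value decomposition to the *coefficient tensor* of the regression. Its mode-wise moment matrices have a bounded number of large eigenvalues, and the corresponding eigenvectors yield a short list of candidate rotations.

Our main result, Theorem 4.4.1 combined with Theorem 5.4.1, is as follows. With probability at least $1-\exp(-n^{1/4})$ over $A$, and simultaneously for all $B$ and $\tau\in(0,1)$, we find $\hat g=\hat U_1\otimes\cdots\otimes\hat U_r$ with

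$$\|\hat gA-B\|_F\le(1+\varepsilon)\operatorname{dist}(A,B)+\tau$$

in time $n^{O_\varepsilon(1)}\log(2/\tau)$. In the range considered in [9] the factor improves to $1+O(n^{-1/3})$, with a fixed polynomial running time.

Several ingredients come from earlier work.

- The regression is a form of weak regularity [14], which has been used with pseudorandom structures in [19]. See [1] for a related use of sum-of-squares relaxations.
- Enumeration over a low-dimensional approximation of a tensor appears in [12].
- The relaxation is analyzed with the Cauchy–Schwarz step of [18], a symmetric extension as in [11], and a Gaussian moment inequality from [5, 17, 26].
- The trade-off between the level of the relaxation and its accuracy parallels that for tensor PCA [27, 31], where logarithm-free bounds are given in [3, 20]. Our random tensor $AA^*-I$ has dependent entries and needs its own argument.

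Section 2 fixes the notation, and Section 3 defines the model and three deterministic regularity conditions. Section 4 develops the method for regular tensors. Section 5 shows that random tensors are regular. Section 6 discusses computation and applications, and Section 7 concludes.

## 2. Notation

### 2.1. Tensors and mode products

The order $r\ge3$ is fixed. We write $\langle X,Y\rangle=\sum x_i\bar y_i$, and use $\|\cdot\|_F$ for the Frobenius norm and $\|\cdot\|$ for the operator or Euclidean norm. The map $\operatorname{vec}$ stacks columns, and $E_{ab}=e_ae_b^\top$. For a random variable $Z\ge0$ put $\mathrm E_q(Z):=(\mathrm EZ^q)^{1/q}$.

Let $\mathcal U$ be the orthogonal or unitary group of $\mathbb F^n$, and let $\mathcal G:=\{U_1\otimes\cdots\otimes U_r:U_m\in\mathcal U\}$. The operator that applies a matrix $Y$ in mode $m$ only is $Y^{[m]}$. If $Y=U\Sigma V^*$ is a singular value decomposition, then $\operatorname{pol}(Y):=UV^*$ maximizes $\operatorname{Re}\langle\cdot,Y\rangle$ over $\mathcal U$.

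Let $A_{(m)}$ be the $m$-flattening of $A$. Following [30], the $m$-mode product is $A\odot_{-m}B:=A_{(m)}B_{(m)}^*$. For $g=U_1\otimes\cdots\otimes U_r\in\mathcal G$ it satisfies

$$(gA)\odot_{-m}(gB)=U_m(A\odot_{-m}B)U_m^*.\tag{1}$$

The letters $C$ and $c$, and the $O$-notation, refer to positive constants depending only on $r$ and on the constants $\kappa$ and $C_0$ of Section 3. The phrase "for large $n$" also allows dependence on the accuracy parameters $\varepsilon$ and $\gamma$. Running times count arithmetic operations, with the singular value decomposition as a polynomial-time primitive; see Section 6.1.

### 2.2. Pseudo-moments

We use the sum-of-squares hierarchy [22, 25]. Let $X_1,\ldots,X_r\in\mathbb F^{n\times n}$ be matrices of variables. A *pseudo-expectation of level $k$* is a linear functional $\tilde{\mathrm E}$ on real polynomials of degree at most $2rk$ in their real coordinates such that

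$$\tilde{\mathrm E}1=1,\qquad \tilde{\mathrm E}f^2\ge0,\qquad \tilde{\mathrm E}\{(\|X_m\|_F^2-1)f\}=0$$

whenever the degrees permit. We extend it complex-linearly and entrywise.

Let $a,b$ be polynomial vectors of degree at most $rk$ and let $M$ be a constant matrix. The form $\tilde{\mathrm E}\,a^*b$ is positive semidefinite and $\|M\|^2\|b\|^2-\|Mb\|^2$ is a sum of squares. Hence

$$|\tilde{\mathrm E}\,a^*Mb|\le\|M\|\,(\tilde{\mathrm E}\|a\|^2)^{1/2}(\tilde{\mathrm E}\|b\|^2)^{1/2}.\tag{2}$$

Our relaxation of $\mathcal G$ is the compact convex set

$$\mathcal K_k:=\{n^{r/2}\,\tilde{\mathrm E}(X_1\otimes\cdots\otimes X_r):\tilde{\mathrm E}\text{ has level }k\}.$$

Evaluation at $X_m=U_m/\sqrt n$ shows that $\mathcal G\subset\mathcal K_k$. The substitution $X_m\mapsto U_mX_m$ shows that $g\mathcal K_k=\mathcal K_k$ for $g\in\mathcal G$. Finally,

$$\|\tilde{\mathrm E}(X_1\otimes\cdots\otimes X_r)\|_F^2\le\tilde{\mathrm E}\prod_m\|X_m\|_F^2=1.\tag{3}$$

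## 3. Random and regular tensors

### 3.1. The model

**Assumption 1.** The entries $a$ of $A$ are independent and satisfy $\mathrm Ea=0$, $\mathrm E|a|^2=1$ and $\mathrm E\exp(|a|^2/\kappa^2)\le2$.

The entries need not be identically distributed, and their real and imaginary parts may be dependent. The method uses only the following properties.

**Definition 3.1.1.** A tensor $A$ is *regular* with constant $C_0$ if the following hold.

**(R1)** For each $m$, $\|A\odot_{-m}A-n^{r-1}I\|\le C_0n^{r/2}$.

**(R2)** If $l\ne m$ and $M=M_1\otimes\cdots\otimes M_r$ has $\|M_j\|\le1$ for $j\ne l,m$, then

$$\|MA\|_F\le C_0n^{r/2-1}\|M_l\|_F\|M_m\|_F,$$
$$|\langle MA,A\rangle-\operatorname{tr}M|\le C_0n^{r-4/3}\|M_l\|_F\|M_m\|_F.$$

**(R3)** For all $1\le k\le\sqrt n$ and $\Theta\in\mathcal K_k$,

$$|\langle\Theta A,A\rangle-\operatorname{tr}\Theta|\le C_0k^{-1/4}n^r.$$

Condition (R1) gives $\|A\|_F\le2n^{r/2}$ for large $n$. Conditions (R1) and (R2) pass from $A$ to $gA$ for $g\in\mathcal G$, the first by (1) and the second on replacing $M$ by $g^*Mg$.

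### 3.2. The orbit of a regular tensor

Unimodular scalars can be moved between the factors of $h\in\mathcal G$. We may therefore write $h=U_1\otimes\cdots\otimes U_r$ with $\operatorname{tr}U_m$ real and non-negative for $m\ge2$. For this representation put $Y_m:=U_m-I$ and $y:=\max_m\|Y_m\|_F$.

**Lemma 3.2.1.** *Under (R1) and (R2), every $h\in\mathcal G$ satisfies $\|h-I\|_F^2\ge n^{r-1}y^2/2$ and*

$$\big|\,\|(h-I)A\|_F^2-\|h-I\|_F^2\,\big|\le Cn^{-1/3}\|h-I\|_F^2.$$

*Proof.* With $t_m:=\operatorname{Re}\operatorname{tr}U_m/n$ we have

$$\|Y_m\|_F^2=2n(1-t_m),\qquad \|h-I\|_F^2=2n^r\Big(1-\prod_mt_m\Big).$$

If $t_1\ge0$, the product is at most each $t_m$, so $\|h-I\|_F^2\ge n^{r-1}y^2$. If $t_1<0$, then $\|h-I\|_F^2\ge2n^r$, while $y^2\le4n$. This proves the first claim.

Next write $h-I=\sum_mh_m$, where $h_m:=U_1\otimes\cdots\otimes U_{m-1}\otimes Y_m\otimes I\otimes\cdots\otimes I$. The difference in the second claim equals

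$$\sum_{l,m}\{\langle h_l^*h_mA,A\rangle-\operatorname{tr}(h_l^*h_m)\}.$$

As $h_m^*h_m=(Y_m^*Y_m)^{[m]}$, condition (R1) bounds a diagonal term by $C_0n^{r/2}y^2$. Condition (R2) bounds every other term by $C_0n^{r-4/3}y^2$. Since $r/2\le r-4/3$, the first claim completes the proof. ∎

## 4. The alignment method

In this section $A$ is regular and $n$ is large. Put $D(g):=\|gA-B\|_F^2$ and $D_{\min}:=\operatorname{dist}(A,B)^2$. Minimizing $D(g)$ is the same as maximizing $\operatorname{Re}\langle gA,B\rangle$. That maximization is unaffected by the scale of $B\ne0$, so in Sections 4.1 and 4.2 we normalize $\|B\|_F=n^{r/2}$.

### 4.1. Regression on the relaxed orbit

Fix $\eta\in(0,1)$ and let $k:=\lceil(C_0/\eta^2)^4\rceil$. By convex programming, find $\Theta\in\mathcal K_k$ for which

$$\|B-\eta^{-1}\Theta A\|_F^2$$

is within $\eta^2n^r$ of its minimum over $\mathcal K_k$. The operator $\Theta$ then represents the whole objective function.

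**Lemma 4.1.1.** *For every $g\in\mathcal G$,*

$$\big|\operatorname{Re}\langle gA,B\rangle-\eta^{-1}\operatorname{Re}\langle g,\Theta\rangle\big|\le4\eta n^r.$$

*Proof.* Let $\Theta_0$ be an exact minimizer, and let $R$ and $R_0$ be the residuals of $\Theta$ and $\Theta_0$. Since $\pm g\in\mathcal K_k$, the optimality condition for a projection on a convex set gives

$$|\operatorname{Re}\langle gA,R_0\rangle|\le\operatorname{Re}\langle\Theta_0A,R_0\rangle=\eta\operatorname{Re}\langle B-R_0,R_0\rangle\le\eta n^r/4.$$

The same condition gives $\|R-R_0\|_F^2\le\|R\|_F^2-\|R_0\|_F^2\le\eta^2n^r$. Thus $|\operatorname{Re}\langle gA,R\rangle|\le3\eta n^r$.

Applying (R3) to $g^*\Theta\in\mathcal K_k$ and conjugating, we get $|\langle gA,\Theta A\rangle-\langle g,\Theta\rangle|\le\eta^2n^r$. Now use $B=\eta^{-1}\Theta A+R$. ∎

### 4.2. The $m$-mode rotation

Rearrange the entries of $n^{-r/2}\Theta$ into the coefficient tensor

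$$T:=\tilde{\mathrm E}(\operatorname{vec}X_1\otimes\cdots\otimes\operatorname{vec}X_r)\in(\mathbb F^{n^2})^{\otimes r}.$$

With $u_m:=\operatorname{vec}(U_m)/\sqrt n$ we have $\langle g,\Theta\rangle=n^r\langle u_1\otimes\cdots\otimes u_r,T\rangle$.

By (3), the $m$-mode moment matrix $T\odot_{-m}T$ has trace at most one. Put $\zeta:=\eta^2$, and let $L_m$ be the span of its eigenvectors with eigenvalues above $\zeta^2$. Then $\dim L_m\le\zeta^{-2}$. Choose a $\zeta$-net $\mathcal N_m$ of the unit ball of $L_m$ with $\exp\{O(\zeta^{-2}\log(2/\zeta))\}$ points, and set

$$\mathcal L_m:=\{\operatorname{pol}(Y):\operatorname{vec}Y\in\mathcal N_m\}\subset\mathcal U.$$

Let $g_0$ maximize $\operatorname{Re}\langle gA,B\rangle$ over the products $g=U_1\otimes\cdots\otimes U_r$ with $U_m\in\mathcal L_m$.

**Theorem 4.2.1.** *The element $g_0$ satisfies*

$$\operatorname{Re}\langle g_0A,B\rangle\ge\max_{g\in\mathcal G}\operatorname{Re}\langle gA,B\rangle-(8+4r)\eta n^r.$$

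*Proof.* We start from a maximizer over $\mathcal G$ and replace its factors one at a time. With all factors but the $m$th fixed,

$$\langle u_1\otimes\cdots\otimes u_r,T\rangle=\langle u_m,x\rangle,\qquad x=T_{(m)}\bar w,$$

for a unit vector $w$. Hence $\|x\|\le1$, and $x$ is within $\zeta$ of $L_m$ by the definition of that space. So some $x'=\operatorname{vec}Y\in\mathcal N_m$ has $\|x-x'\|\le2\zeta$. For $u_m':=\operatorname{vec}\{\operatorname{pol}(Y)\}/\sqrt n$,

$$\operatorname{Re}\langle u'_m,x\rangle\ge\operatorname{Re}\langle u'_m,x'\rangle-2\zeta\ge\operatorname{Re}\langle u_m,x'\rangle-2\zeta\ge\operatorname{Re}\langle u_m,x\rangle-4\zeta.$$

After $r$ replacements all factors lie in the lists, and $\eta^{-1}\operatorname{Re}\langle g,\Theta\rangle$ has decreased by at most $4r\eta n^r$. Apply Lemma 4.1.1 to the first and last products. ∎

### 4.3. The $m$-mode refinement

An additive guarantee is not enough when the distance is small, so we add a local step. Since $\langle U^{[m]}gA,B\rangle=\langle U,B\odot_{-m}gA\rangle$, the best change of $g$ in mode $m$ alone is

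$$g\mapsto\{\operatorname{pol}(B\odot_{-m}gA)\}^{[m]}g.$$

Let $g^+$ be the best of these $r$ updates; this is the maximum block improvement rule of [7]. Clearly $D(g^+)\le D(g)$.

**Lemma 4.3.1.** *There is a constant $C_1$ such that, with $\phi(D):=C_1\{(D/n^r)^{1/2}+n^{-1/3}\}D$, every $g\in\mathcal G$ satisfies*

$$D(g)-D_{\min}\le r\{D(g)-D(g^+)\}+\phi\{D(g)\}.$$

*Proof.* Replacing $A$ by $gA$, we may take $g=I$. Put $D:=D(I)$. Let $h$ minimize $D(\cdot)$, and represent it as in Section 3.2. Then $\|(h-I)A\|_F\le2\sqrt D$, so Lemma 3.2.1 gives

$$y^2\le CDn^{1-r}.\tag{4}$$

Telescoping twice,

$$h-I=\sum_mY_m^{[m]}+\sum_{l<m}R_{lm},\qquad R_{lm}:=U_1^{[1]}\cdots U_{l-1}^{[l-1]}Y_l^{[l]}Y_m^{[m]}.$$

Therefore

$$D-D_{\min}=2\operatorname{Re}\langle(h-I)A,B\rangle=\sum_m\{D-D(U_m^{[m]})\}+2\sum_{l<m}\operatorname{Re}\langle R_{lm}A,B\rangle.$$

The first sum on the right is at most $r\{D-D(g^+)\}$.

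In the second sum $m\ge2$, so $\operatorname{tr}Y_m=-\|Y_m\|_F^2/2$. Also $|\operatorname{tr}Y_l|\le\sqrt n\,y$, and thus $|\operatorname{tr}R_{lm}|\le n^{r-3/2}y^3$. Writing $B=A+(B-A)$ and using both parts of (R2),

$$|\langle R_{lm}A,B\rangle|\le n^{r-3/2}y^3+C_0n^{r-4/3}y^2+C_0n^{r/2-1}y^2\sqrt D.$$

By (4) this is at most $C(n^{-r/2}D^{3/2}+n^{-1/3}D)$. ∎

Choose a constant $\theta_0\in(0,1/2)$ such that $\phi'\le1/2$ on $[0,2\theta_0^2n^r]$ for large $n$.

**Corollary 4.3.1.** *If $D(g_0)\le2\theta_0^2n^r$ and $g_{t+1}:=g_t^+$, then*

$$D(g_t)\le D_{\min}+2\phi(D_{\min})+\{1-1/(2r)\}^tn^r.$$

*Proof.* Put $\Delta_t:=D(g_t)-D_{\min}$. The values $D(g_t)$ do not increase, so $\phi\{D(g_t)\}\le\phi(D_{\min})+\Delta_t/2$. Lemma 4.3.1 then gives

$$\Delta_{t+1}\le\{1-1/(2r)\}\Delta_t+\phi(D_{\min})/r.$$

Iterate, using $\Delta_0\le n^r$. ∎

### 4.4. The method in total

The method consists of the regression, the search through the lists $\mathcal L_m$, and $\lceil2r\log(n^r/\tau^2)\rceil$ refinement steps. Its only tuning parameter is $\eta$.

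**Theorem 4.4.1.** *Let $\gamma,\varepsilon\in(0,1)$, let $n$ be large and let $A$ be regular. For every $B$ and every $\tau\in(0,1)$, a deterministic algorithm finds $\hat g\in\mathcal G$ with any one of the following guarantees.*

*(i) In time $n^{O(\gamma^{-8})}$,*

$$\operatorname{Re}\langle\hat gA,B\rangle\ge\max_{g\in\mathcal G}\operatorname{Re}\langle gA,B\rangle-\gamma n^{r/2}\|B\|_F.$$

*(ii) In time $n^{O(\varepsilon^{-24})}\log(2/\tau)$,*

$$\|\hat gA-B\|_F\le(1+\varepsilon)\operatorname{dist}(A,B)+\tau.$$

*(iii) In time $n^{O(1)}\log(2/\tau)$, provided that $u:=n^{-r/2}\operatorname{dist}(A,B)\le\theta_0$,*

$$\|\hat gA-B\|_F\le\{1+C(u+n^{-1/3})\}\operatorname{dist}(A,B)+\tau.$$

*Proof.* Part (i) is Theorem 4.2.1 with $\eta=\gamma/(8+4r)$. The regression takes time $n^{O(k)}$ with $k=O(\gamma^{-8})$, see Section 6.1, and this dominates the cost of the search.

Let $g_0$ be the output of (i), and define $u$ as in (iii). Since $\|B\|_F\le(2+u)n^{r/2}$,

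$$D(g_0)\le\{u^2+2\gamma(2+u)\}n^r.\tag{5}$$

For (ii), take $\theta:=\min\{\theta_0,\varepsilon/(4C_1)\}$ and $\gamma:=\varepsilon\theta^2/6$. If $u\ge\theta$, then (5) gives $D(g_0)\le(1+\varepsilon)D_{\min}$, and refinement does not increase $D$. If $u<\theta$, then (5) gives $D(g_0)\le2\theta^2n^r$, so Corollary 4.3.1 applies. In this case $2\phi(D_{\min})\le\varepsilon D_{\min}$ for large $n$. In both cases $D(\hat g)\le(1+\varepsilon)D_{\min}+\tau^2$, and we take square roots.

For (iii), take $\gamma:=\theta_0^2/6$ in (5) and apply Corollary 4.3.1. ∎

## 5. Regularity of random tensors

From now on Assumption 1 is in force. We let $G,G',G''$ denote independent real standard Gaussian arrays. We use the following standard facts.

- A $d_1\times d_2$ matrix $Z$ of independent standard Gaussians or signs has $\mathrm E_q\|Z\|\le C(\sqrt{d_1}+\sqrt{d_2}+\sqrt q)$ [29].
- For independent centered real $\xi_i$ with bounded sub-Gaussian norms, independent standard Gaussians $\omega_i$ and any seminorm $\nu$, we have $\mathrm E_q\nu(\sum\xi_ix_i)\le C\,\mathrm E_q\nu(\sum\omega_ix_i)$. This follows from symmetrization and [23, Lemma 4.6].
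- *Net bound.* Consider a real-multilinear map on the product of the unit balls of $j\le r$ normed spaces of real dimension at most $N$. There is a set of $e^{CN}$ points, independent of the map, on which its norm reaches half of its supremum. To see this, take a $1/(2j)$-net of each ball and telescope.

### 5.1. Reduction to Gaussian tensors

The next lemma collects two classical decoupling arguments; compare [28, 29]. Tensors are regarded here as column vectors, and $\Lambda$ is the diagonal matrix with entries $|a|^2-1$.

**Lemma 5.1.1.** *Let $\nu$ be a seminorm, let $\mathsf b$ be a bilinear map into its domain, and let $q\ge1$. Then*

$$\mathrm E_q\nu(AA^*-I)\le C\,\mathrm E_q\nu(GG'^\top)+\mathrm E_q\nu(\Lambda),\tag{6}$$

$$\mathrm E_q\nu\{\mathsf b(G,G)-\mathrm E\,\mathsf b(G,G)\}\le2\,\mathrm E_q\nu\{\mathsf b(G,G')\}.\tag{7}$$

*Proof.* Let $P$ be the projection on a uniformly random subset of the coordinates. The off-diagonal part of $AA^*$ is four times the average of $PAA^*(I-P)$ over $P$. Let $A'$ be an independent copy of $A$. For fixed $P$, the matrix $PAA^*(I-P)$ has the law of

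$$PAA'^*(I-P)=\mathrm E\{AA'^*\mid PA,(I-P)A'\}.$$

By Jensen's inequality, the off-diagonal part thus contributes at most $4\mathrm E_q\nu(AA'^*)$. Split $A$ and $A'$ into real and imaginary parts, and apply the Gaussian comparison twice to each of the four terms. This proves (6).

For (7), Jensen's inequality lets us replace the mean by $\mathsf b(G',G')$. The arrays $G_\pm:=(G\pm G')/\sqrt2$ are independent standard Gaussian, and

$$\mathsf b(G,G)-\mathsf b(G',G')=\mathsf b(G_+,G_-)+\mathsf b(G_-,G_+).\qquad∎$$

### 5.2. The conditions (R1) and (R2)

Fix a matrix $M$ and apply (6) with $\nu(\Gamma)=|\operatorname{tr}(M\Gamma)|$. After singular value decompositions of the real and imaginary parts of $M$, the terms on the right are sums of independent centered sub-exponential variables. Bernstein's inequality gives the Hanson–Wright bound [28]: with probability at least $1-e^{-q}$,

$$|\langle MA,A\rangle-\operatorname{tr}M|\le C(\sqrt q\,\|M\|_F+q\|M\|).\tag{8}$$

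**Lemma 5.2.1.** *For a suitable $C_0=C_0(r,\kappa)$, conditions (R1) and (R2) hold with probability at least $1-Ce^{-n}$.*

*Proof.* For (R1), apply (8) to $M=(xz^*)^{[m]}$ with $\|x\|,\|z\|\le1$ and $q=Cn$. Here $\|M\|_F\le n^{(r-1)/2}$, so the net bound gives the deviation $C(n^{r/2}+n)$.

Next let $A(x,z)$ be the contraction of $A$ with $\bar x$ in mode $l$ and $\bar z$ in mode $m$. Its squared norm is $\langle MA,A\rangle$ for $M=(xx^*)^{[l]}(zz^*)^{[m]}$. By (8) with $q=Cn$ and the net bound,

$$\sup_{\|x\|,\|z\|\le1}\|A(x,z)\|_F^2\le C(n^{r-2}+n^{(r-1)/2}+n)\le Cn^{r-2}.\tag{9}$$

Let $M_l$ and $M_m$ have singular values $\sigma_i$ and $\sigma'_j$, with right singular vectors $x_i$ and $z_j$. Then

$$\|MA\|_F^2\le\sum_{i,j}\sigma_i^2\sigma_j'^2\|A(x_i,z_j)\|_F^2,$$

which proves the first part of (R2).

For the second part, assume $\|M_l\|_F,\|M_m\|_F\le1$. Suppose first that one of the two has operator norm at most $n^{-1/3}$. Each factor of $M$ then ranges over the unit ball of a norm, and $\|M\|_F\le n^{r/2-1}$ and $\|M\|\le n^{-1/3}$. By (8) with $q=Cn^2$ and the net bound, the deviation is uniformly at most

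$$C(n^{r/2}+n^{5/3})\le Cn^{r-4/3}.$$

In general, split $M_l$ and $M_m$ according to whether their singular values exceed $n^{-1/3}$. Only the product of the two large parts remains to be treated. Each large part has nuclear norm at most $n^{1/3}$. So this product is a combination, of total weight at most $n^{2/3}$, of operators $M'$ whose $l$th and $m$th factors have rank one and norm one. For these, $|\langle M'A,A\rangle|\le Cn^{r-2}$ by (9), and $|\operatorname{tr}M'|\le n^{r-2}$. The total is again $Cn^{r-4/3}$. ∎

### 5.3. Gaussian matrices with matrix coefficients

Polynomial running time requires that (R3) lose no logarithmic factor. The next inequality is a form of results of Haagerup and Thorbjørnsen [17], Buchholz [5] and Pisier [26]. We include its short proof.

**Lemma 5.3.1.** *Let $G_i$ be independent $d\times d$ standard Gaussian matrices with $d\ge n$. Let $c_i$ be real $N\times N$ matrices with $\log(dN)\le n$, and put*

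$$\sigma^2:=\max\Big(\Big\|\sum c_ic_i^\top\Big\|,\Big\|\sum c_i^\top c_i\Big\|\Big).$$

*Then $H:=\sum G_i\otimes c_i$ satisfies $\mathrm E_q\|H\|\le C\sqrt d\,\sigma$ for $q\le2n$.*

*Proof.* Wick's formula gives

$$\mathrm E\operatorname{tr}(HH^\top)^n=\sum_\pi w(\pi)\operatorname{tr}c(\pi),$$

where $\pi$ runs over the pairings of $\{1,\ldots,2n\}$. The weights $w(\pi)$ are non-negative and sum to $\mathrm E\operatorname{tr}(G_1G_1^\top)^n$. The matrix $c(\pi)$ is the sum of $c_{i_1}c_{i_2}^\top\cdots c_{i_{2n}}^\top$ over the index sequences that are constant on each pair.

Read this product from right to left, with one auxiliary tensor factor for each pair. At the first member of a pair apply $x\mapsto\sum_ic_ix\otimes e_i$, and at the second apply $x\otimes e_i\mapsto c_ix$. Use $c_i^\top$ at even positions, and act as the identity on the other auxiliary factors. This expresses $c(\pi)$ as a product of $2n$ operators of norm at most $\sigma$. Hence

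$$\mathrm E\|H\|^{2n}\le N\sigma^{2n}\,d\,\mathrm E\|G_1\|^{2n}\le e^n(C\sqrt d\,\sigma)^{2n}.\qquad∎$$

For matrices $\Psi,\Phi$ on $\mathbb R^d\otimes\mathbb R^p$, define the interleaved product $\Psi\boxtimes\Phi$ by bilinearity from

$$(P\otimes Q)\boxtimes(P'\otimes Q'):=(P\otimes P')\otimes(Q\otimes Q').$$

Let $a_0,b_0\in\mathbb F^{d^2}$ and $a_1,b_1\in\mathbb F^{p^2}$ be fixed polynomial vectors. We assume that each is the vectorized Kronecker product of at most $r/2$ of the $X_m$, or the conjugate of such a vector. Put

$$[\Psi,\Phi]:=\sup_{\tilde{\mathrm E}}\big|\tilde{\mathrm E}\,(a_0\otimes a_1)^\top(\Psi\boxtimes\Phi)(b_0\otimes b_1)\big|,$$

the supremum being over level $k$. This is a seminorm in each argument.

**Lemma 5.3.2.** *Let $n$ be large, $k\le\sqrt n$ and $q\le2n$, and let $G_i$ be as in Lemma 5.3.1. Let $\Phi$ and the $p\times p$ matrices $F_i$ be real and deterministic, and put*

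$$\alpha:=\max\Big(\Big\|\sum F_iF_i^\top\Big\|,\Big\|\sum F_i^\top F_i\Big\|\Big),\qquad\beta:=\Big\|\sum F_i\otimes F_i^\top\Big\|.$$

*Then $\Psi:=\sum G_i\otimes F_i$ satisfies*

$$\mathrm E_q[\Psi,\Phi]\le C\sqrt d\,\big(\sqrt{\alpha/k}+\sqrt\beta\big)\|\Phi\|.$$

*Proof.* Consider the space

$$\mathbb R^d\otimes\mathbb R^d\otimes(\mathbb R^2\otimes\mathbb R^p\otimes\mathbb R^p)^{\otimes k},$$

and call its last $k$ blocks sites. Let $E_{12}^{(j)}$ and $F_i^{(j)}$ act on the first and second factors of site $j$, respectively. Let $\Phi^{(j)}$ act on the second copy of $\mathbb R^d$ and the third factor of site $j$. Define

$$c_i:=\sum_{j=1}^kE_{12}^{(j)}F_i^{(j)}\Phi^{(j)},\qquad H:=\sum_iG_i\otimes c_i,$$

with $G_i$ acting on the first copy of $\mathbb R^d$.

For $z:=(e_1\otimes\bar a_1+e_2\otimes b_1)/\sqrt2$ we have the polynomial identity

$$(\bar a_0\otimes z^{\otimes k})^*H(b_0\otimes z^{\otimes k})=\frac k2\,\|z\|^{2(k-1)}(a_0\otimes a_1)^\top(\Psi\boxtimes\Phi)(b_0\otimes b_1).$$

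Under $\tilde{\mathrm E}$, each of $\|a_0\|^2$, $\|b_0\|^2$ and $\|z\|^2$ may be replaced by one. The vectors on the left have degree at most $r(k+1)/2\le rk$. So (2) gives $[\Psi,\Phi]\le2\|H\|/k$.

Moreover,

$$\sum_ic_ic_i^\top=\sum_{j,l}E_{12}^{(j)}E_{21}^{(l)}\Big(\sum_iF_i^{(j)}F_i^{(l)\top}\Big)\Phi^{(j)}\Phi^{(l)\top}.$$

A term with $j=l$ has norm at most $\alpha\|\Phi\|^2$, and one with $j\ne l$ has norm at most $\beta\|\Phi\|^2$. The same holds for $\sum c_i^\top c_i$. Thus $\sigma^2\le(k\alpha+k^2\beta)\|\Phi\|^2$. The logarithm of the dimension is $O(k\log n)$, which is at most $n$, so Lemma 5.3.1 applies. ∎

### 5.4. The condition (R3)

Fix $k\le\sqrt n$ and $q:=\lceil n^{1/4}\rceil$, and define the seminorm

$$\nu_k(\Gamma):=\sup_{\tilde{\mathrm E}}\big|\tilde{\mathrm E}\operatorname{tr}\{(X_1\otimes\cdots\otimes X_r)\Gamma\}\big|.$$

Condition (R3) says that $\nu_k(AA^*-I)\le C_0k^{-1/4}n^{r/2}$. We first treat the decoupled Gaussian version.

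**Lemma 5.4.1.** *For large $n$, $\mathrm E_q\nu_k(GG'^\top)\le Ck^{-1/4}n^{r/2}$.*

*Proof.* **Even order.** Let $r=2s$, so that $s\ge2$, and put $d=n$ and $p=n^{s-1}$. Regard $G$ and $G'$ as matrices on $\mathbb R^d\otimes\mathbb R^p$, with the first $s$ modes indexing the rows. Then $\nu_k(GG'^\top)=[G,G']$ for

$$a_0=\operatorname{vec}X_1,\qquad a_1=\operatorname{vec}(X_2\otimes\cdots\otimes X_s),$$
$$b_0=\operatorname{vec}X_{s+1},\qquad b_1=\operatorname{vec}(X_{s+2}\otimes\cdots\otimes X_r).$$

Write $G=\sum_{a,b}G_{ab}\otimes E_{ab}$ with independent $n\times n$ Gaussian blocks. Here $\alpha=p$. Also $\beta=1$, because $\sum E_{ab}\otimes E_{ba}$ is the swap operator. Conditioning on $G'$ and using Lemma 5.3.2,

$$\mathrm E_q[G,G']\le C\sqrt n\,(\sqrt{p/k}+1)\,n^{s/2}\le Ck^{-1/2}n^{r/2}.$$

**Odd order.** Let $r=2s+1$ and $d=p=n^s$. Slice $G$ along the first mode into $d\times d$ matrices $G_1,\ldots,G_n$, with modes $2,\ldots,s+1$ indexing the rows. Slice $G'$ and $G''$ in the same way. Put

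$$V:=X_2\otimes\cdots\otimes X_{s+1},\qquad W:=X_{s+2}\otimes\cdots\otimes X_r,$$

and let $v:=\operatorname{vec}V$ and $w:=\operatorname{vec}W$. Then

$$G'^\top(X_1\otimes\cdots\otimes X_r)G=\sum_{i,j}(X_1)_{ji}\,v^\top(G_i\otimes G_j')w.$$

Using (2) to remove $X_1$, we obtain

$$\nu_k(GG'^\top)^2\le\sup_{\tilde{\mathrm E}}\tilde{\mathrm E}\sum_{i,j}|v^\top(G_i\otimes G'_j)w|^2=[\Psi,\Psi'].$$

Here $\Psi:=\sum G_i\otimes G_i$ and $\Psi':=\sum G'_i\otimes G'_i$, and $(a_0,a_1,b_0,b_1)=(v,\bar v,w,\bar w)$. The mean of $\Psi$ is $nJ$, where $J:=\sum_{a,b}E_{ab}\otimes E_{ab}$. Write $\Psi=nJ+\Psi_0$ and $\Psi'=nJ+\Psi'_0$.

For any $\Phi$, the polynomial in $[J,\Phi]$ is the bilinear form of $\Phi$ evaluated at the entries of $VV^*$ and $WW^*$. By the Cauchy–Binet formula, $\|V\|_F^4-\|VV^*\|_F^2$ is twice the sum of the squared moduli of the $2\times2$ minors of $V$. Hence $\tilde{\mathrm E}\|VV^*\|_F^2\le1$, and likewise for $W$. Now (2) gives $[J,\Phi]\le\|\Phi\|$, and symmetrically $[\Phi,J]\le\|\Phi\|$. The polynomial in $[J,J]$ is $\|V\|_F^2\|W\|_F^2$, so $[J,J]=1$. Therefore

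$$\nu_k(GG'^\top)^2\le n^2+n\|\Psi_0\|+n\|\Psi_0'\|+[\Psi_0,\Psi_0'].\tag{10}$$

Let $\alpha$ and $\beta$ be the parameters of Lemma 5.3.2 for $F_i=G''_i$. The quantity $\sqrt\alpha$ is the larger of the norms of two $d\times nd$ Gaussian matrices, so $\mathrm E_q\sqrt\alpha\le C\sqrt{nd}$. By (7) and Lemma 5.3.1,

$$\mathrm E_q\|\Psi_0\|\le2\,\mathrm E_q\Big\|\sum G_i\otimes G''_i\Big\|\le C\sqrt n\,d=Cn^{r/2}.$$

The mean of $\sum G''_i\otimes G_i''^\top$ is $n$ times the swap operator. The same argument thus gives $\mathrm E_q\beta\le n+C\sqrt n\,d\le C\sqrt n\,d$.

Finally, apply (7) conditionally on $G'$, and then Lemma 5.3.2 conditionally on $G'$ and $G''$. As these two arrays are independent,

$$\begin{aligned}\mathrm E_q[\Psi_0,\Psi_0']&\le2\,\mathrm E_q\Big[\sum G_i\otimes G''_i,\Psi'_0\Big]\\&\le C\sqrt d\,\big(\sqrt{nd/k}+n^{1/4}\sqrt d\big)\sqrt n\,d\\&=Cn^r(k^{-1/2}+n^{-1/4}).\end{aligned}$$

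The other terms of (10) contribute $O(n^2+n^{1+r/2})=O(n^{r-1/2})$. Since $k\le\sqrt n$, we get $\mathrm E_q\{\nu_k(GG'^\top)^2\}\le Ck^{-1/2}n^r$, which implies the claim. ∎

**Theorem 5.4.1.** *Under Assumption 1 there is a constant $C_0=C_0(r,\kappa)$ such that, for large $n$, the tensor $A$ is regular with probability at least $1-\exp(-n^{1/4})$.*

*Proof.* We first bound the diagonal term in (6). Let $Z$ be the $n\times n^{r-1}$ flattening of the tensor with entries $|a|^2-1$. The polynomial in $\nu_k(\Lambda)$ is the bilinear form of $Z$ evaluated at the diagonals of $X_1$ and $X_2\otimes\cdots\otimes X_r$. So (2) gives $\nu_k(\Lambda)\le\|Z\|$.

Let $S$ be an independent matrix of random signs of the same size as $Z$. Symmetrization and the contraction principle [23] give

$$\mathrm E_q\|Z\|\le2\,\mathrm E_q\big(\max|z_{ij}|\big)\,\mathrm E_q\|S\|\le C(q+\log n)\,n^{(r-1)/2}\le Cn^{r/2-1/4}.$$

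With (6) and Lemma 5.4.1, this yields $\mathrm E_q\nu_k(AA^*-I)\le Ck^{-1/4}n^{r/2}$. By Markov's inequality, the seminorm exceeds $e^2$ times this bound with probability at most $e^{-2q}$. A union bound over $k\le\sqrt n$ and Lemma 5.2.1 complete the proof. ∎

## 6. Computational issues and applications

### 6.1. On the cost of the steps

Single out one real coordinate of each $X_m$. The sphere constraints reduce every polynomial uniquely, without raising its degree, to one in which these coordinates have exponent at most one. A pseudo-expectation is thus parametrized by $n^{O(k)}$ reduced moments. These lie in $[-1,1]$ and are subject to a single semidefinite constraint.

No non-zero reduced polynomial vanishes on the product of the spheres. The uniform distribution on this product therefore gives a strictly feasible point, which is rational and has bit size $n^{O(k)}$. The ellipsoid method [16] consequently finds an exactly feasible $\Theta$ with the accuracy required in Section 4.1 in time $n^{O(k)}$.

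The other steps tolerate rounding, because no eigenvalue gap enters their analysis. Theorem 4.2.1 uses only the dimension of $L_m$ and the error of projecting $T_{(m)}$ on it. Polar factors are used only as maximizers of linear functions, and an error $\xi$ in each refinement step adds $O(\xi)$ to the bound of Corollary 4.3.1. The inputs may also be truncated. Indeed, the orbit distance is 1-Lipschitz in each argument, and a change of $A$ by at most $n^{-r}$ in Frobenius norm only alters the constant $C_0$.

### 6.2. Testing and recovery

Theorem 4.4.1(ii), with $\tau\le\varepsilon\delta$, distinguishes $\operatorname{dist}(A,B)\le\delta$ from $\operatorname{dist}(A,B)>(1+2\varepsilon)\delta$ for every $\delta>0$. It also gives a witness in the first case. This solves the gapped problem of [9] in their random model, for every constant gap and at every scale.

If $A$ is complex Gaussian, then $A/\|A\|_F$ is a Haar-random pure state. Part (i) then gives its largest local unitary overlap with any other pure state, up to an additive error $2\gamma$.

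The hidden rotations themselves can also be recovered. For scale, note that every $g\in\mathcal G$ has $\|g\|_F=n^{r/2}$.

**Corollary 6.2.1.** *Let $A$ be regular, let $n$ be large and let $g_\star\in\mathcal G$.*

*(i) If $B=g_\star A+E$ with $E$ arbitrary, the output of Theorem 4.4.1(ii) satisfies*

$$\|\hat g-g_\star\|_F\le(1+Cn^{-1/3})\{(2+\varepsilon)\|E\|_F+\tau\}.$$

*(ii) Let $B=\rho g_\star A+Z$, where $\rho\in(0,1]$ and $Z$ is a standard Gaussian tensor independent of $A$ and $g_\star$. With probability tending to one, the output of Theorem 4.4.1(i) satisfies*

$$n^{-r}\|\hat g-g_\star\|_F^2\le C(\gamma+n^{-1/2})/\rho.$$

*Proof.* In (i), the triangle inequality gives $\|(\hat g-g_\star)A\|_F\le(2+\varepsilon)\|E\|_F+\tau$. Apply Lemma 3.2.1 to $h=g_\star^*\hat g$.

In (ii), the net bound and Gaussian tails give, with probability tending to one, $\max_g|\langle gA,Z\rangle|\le Cn^{r/2+1}$ and $\|B\|_F\le Cn^{r/2}$. Comparing $\hat g$ with $g_\star$,

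$$\frac\rho2\|(\hat g-g_\star)A\|_F^2=\rho\operatorname{Re}\langle(g_\star-\hat g)A,g_\star A\rangle\le C\gamma n^r+Cn^{r/2+1}.$$

Lemma 3.2.1 again finishes the proof. ∎

Thus, for any fixed correlation $\rho>0$, the rotations can be recovered to any fixed relative accuracy in polynomial time.

## 7. Concluding remarks

We have shown that the orbit distance between a random tensor and an arbitrary tensor admits a polynomial-time approximation scheme. Mode-wise contraction, which is also used in [30], enters at three points. It gives the eigenspaces from which the candidate rotations are built, it gives the refinement step, and it removes one mode in the analysis of tensors of odd order.

The exponents in the running times are large, and we make no claim that the regression step is practical. We do not know whether the exponent of $n$ can be made independent of $\varepsilon$. We have also treated only tensors with equal side lengths. Strongly unbalanced tensors, for which Lemma 3.2.1 can fail, will need further ideas.
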